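# Last passage times and their duals: a proof without RSK

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisi, Cunden, Gibbons and Romik proved that, for i.i.d. geometric or exponential weights, last passage times and dual last passage times have the same joint law along the border strip of any Young diagram. Their proof rests on the RSK and Burge correspondences and on Greene's theorem for both. We give a short proof from the definitions. Adding $+1$ and $-1$ alternately at the turns of one geodesic shows that the dual times satisfy, in law, the ordinary last passage recursion. The theorem follows by adding one box at a time.

## 1. Introduction

### The theorem

A *box* is a pair $(i,j)$ of positive integers. The row index $i$ increases downwards and the column index $j$ increases to the right. A *Young diagram* $\lambda$ is a finite set of boxes that contains the rectangle $[1,a]\times[1,b]$ whenever it contains $(a,b)$. Its *border strip* is
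$$\partial\lambda=\{(a,b)\in\lambda:\ (a+1,b+1)\notin\lambda\}.$$

For $x\in\mathbb R^\lambda$ and $S\subseteq\lambda$, the *weight* of $S$ is $x(S)=\sum_{v\in S}x_v$. For $(a,b)\in\lambda$, define:

- the *last passage time* $L_{a,b}(x)$, the largest weight of a down/right lattice path from $(1,1)$ to $(a,b)$;
- the *dual last passage time* $L^*_{a,b}(x)$, the largest weight of an up/right lattice path from $(a,1)$ to $(1,b)$.

Both are set to $0$ if $a=0$ or $b=0$. A *geometric* variable with parameter $q\in(0,1)$ takes the value $d\in\{0,1,2,\dots\}$ with probability $(1-q)q^d$.

**Theorem 1** (Bisi, Cunden, Gibbons and Romik [1, Theorems 1.1 and 2.1]). *Let $\lambda$ be a Young diagram, and let $X=(X_v)_{v\in\lambda}$ be i.i.d. geometric or i.i.d. exponential. Then*
$$\big(L_{a,b}(X)\big)_{(a,b)\in\partial\lambda}\ \overset{D}{=}\ \big(L^*_{a,b}(X)\big)_{(a,b)\in\partial\lambda}.$$
*In particular, for every $N\ge2$, the vectors $\mathbf V_N=(L_{N-k,k}(X))_{k=1}^{N-1}$ and $\mathbf W_N=(L^*_{N-k,k}(X))_{k=1}^{N-1}$ have the same law.*

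The last statement follows from the first by taking the staircase $\lambda=\{(i,j):i+j\le N\}$.

### Previous proofs

I know of two proofs of Theorem 1.

1. The original proof [1, 2] applies the Robinson–Schensted–Knuth (RSK) and Burge correspondences to $X$ and shows that the two outputs have the same law. The deduction is short, but its inputs are substantial. It needs the bijectivity of both correspondences on arbitrary shapes. It also needs, for each of them, Greene's description of the output by families of disjoint paths [3, 8, 10].

2. Dauvergne [5] proved a much more general shift invariance, conjectured by Borodin, Gorin and Wheeler [4], which contains Theorem 1. His proof uses RSK, Greene's theorem, and the further theorem that RSK preserves passage times across a rectangle.

The recent half-space analogues of Lou [11] also go through RSK. Related invariances for vertex models are proved with the Yang–Baxter equation [4, 6].

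The paper [1] also conjectures an identity between $\mathbf V_N$ and the last swap times of the oriented swap process, and checks it by computer for $N\le6$. That separate statement was proved by Zhang [13] and is not treated here.

### What is new

The contribution of this paper is a new proof of Theorem 1 in full. Ordinary last passage times satisfy
$$L_{m,n}(x)=\max\{L_{m-1,n}(x),\,L_{m,n-1}(x)\}+x_{m,n}.\tag{1}$$
In [2, §1.2] the authors raise the possibility of a proof based on this recursion, but write: "we know of no simple recursive structure in the corresponding models to make possible such a direct proof." We supply that structure for the dual times.

Fix $(m,n)\in\lambda$ and *define* $D(x)$ by
$$L^*_{m,n}(x)=\max\{L^*_{m-1,n}(x),\,L^*_{m,n-1}(x)\}+D(x).\tag{2}$$
Put
$$C=\{(a,b)\in\lambda:\ a<m,\ b\ge n\}\ \cup\ \{(a,b)\in\lambda:\ a\ge m,\ b<n\},$$
and let $Z(x)=\big(L^*_{a,b}(x)\big)_{(a,b)\in C}$.

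Let $\Omega=\mathbb Z_{\ge0}^\lambda$. We have $D\ge0$ on $\Omega$, because any path counted in $L^*_{m-1,n}$ or $L^*_{m,n-1}$ extends by one box to a path counted in $L^*_{m,n}$.

**Proposition 2.** *There is a bijection $T:\Omega\to\{y\in\Omega:D(y)\ge1\}$ that increases the total weight by $1$, increases $D$ by $1$, and leaves $Z$ unchanged.*

The map $T$ takes the lowest maximizing path from $(m,1)$ to $(1,n)$ and adds $+1,-1,\dots,+1$ at its turns. The whole argument uses only single lattice paths. It involves no insertion algorithm, growth diagram, symmetric function or family of disjoint paths, and it quotes no result from the literature.

Some of the ideas have precedents. Changing an array along an extremal path is familiar from the Hillman–Grassl algorithm [9]. Closer in form are the formulas for crystal operators of Reineke [12] and of Genz, Koshevoy and Schumann [7], which add a vector attached to an extremal maximizer of a linear form. The role of paths that are forced to cross is central in [4, 5]. The passage from geometric to exponential weights is standard and is also used in [1].

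## 2. Proof of Theorem 1 from Proposition 2

Suppose first that the weights are geometric with parameter $q$, so that $\mathbb P(X=x)=(1-q)^{|\lambda|}q^{x(\lambda)}$ for $x\in\Omega$. In this section $L$, $L^*$, $D$ and $Z$ are evaluated at $X$.

For each $d\ge0$ and each $z$, the map $T$ is a bijection from $\{D=d,\,Z=z\}$ to $\{D=d+1,\,Z=z\}$, and it multiplies probabilities by $q$. Hence
$$\mathbb P(D=d,\ Z=z)=q^d\,\mathbb P(D=0,\ Z=z).$$
Summing over $d$ gives $\mathbb P(D=0,\,Z=z)=(1-q)\,\mathbb P(Z=z)$. Therefore
$$D\text{ is geometric with parameter }q\text{ and is independent of }Z.\tag{3}$$

Now use induction on $|\lambda|$, the empty diagram being trivial. Choose $(m,n)\in\lambda$ so that $\mu=\lambda\setminus\{(m,n)\}$ is a Young diagram. The set $B=\partial\lambda\setminus\{(m,n)\}$ has three properties.

- $B\subseteq\partial\mu$. So $L|_B$ and $L^*|_B$ depend only on $X|_\mu$, and they have the same law by induction.
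- $B\subseteq C$. Indeed, a box with $a<m$ and $b<n$ is not in $\partial\lambda$, and the only box of $\lambda$ with $a\ge m$ and $b\ge n$ is $(m,n)$.
- $B$ contains $(m-1,n)$ if $m>1$, and $(m,n-1)$ if $n>1$. This is because $(m,n+1)$ and $(m+1,n)$ are not in $\lambda$.

The first two properties and (3) give
$$(L|_B,\ X_{m,n})\ \overset D=\ (L^*|_B,\ D),$$
since in each pair the second entry is geometric with parameter $q$ and independent of the first. By the third property, (1) and (2), one and the same function sends these two pairs to $L|_{\partial\lambda}$ and $L^*|_{\partial\lambda}$. This completes the induction.

If the weights are exponential with rate $\alpha$, then the variables $\lfloor kX_v\rfloor$ are i.i.d. geometric with parameter $e^{-\alpha/k}$. Apply the geometric case to them, divide by $k$, and let $k\to\infty$. Since $\lfloor kX_v\rfloor/k\to X_v$, and passage times are continuous and positively homogeneous in the weights, the identity holds for $X$. ∎

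## 3. Proof of Proposition 2

From now on, *path* means up/right lattice path. Let $\mathcal P_{a,b}$ be the set of paths from $(a,1)$ to $(1,b)$. A *geodesic* for $x$ is a path of largest $x$-weight in $\mathcal P_{m,n}$. We construct $T$ on all of $\mathbb Z^\lambda$ and deal with signs at the end.

**The perturbation.** Let $\gamma\in\mathcal P_{m,n}$. By convention, $\gamma$ enters its first box by a right step and leaves its last box by an up step. For $v\in\gamma$, let $\operatorname{in}(v)$ be $1$ if $\gamma$ enters $v$ by a right step and $0$ if by an up step. Define $\operatorname{out}(v)$ in the same way from the step leaving $v$. Set
$$e^\gamma_v=\operatorname{in}(v)-\operatorname{out}(v)\quad(v\in\gamma),\qquad e^\gamma_v=0\quad(v\notin\gamma).$$
On the segment $\gamma[u,v]$ of $\gamma$ from $u$ to $v$, ends included, the sum telescopes:
$$e^\gamma(\gamma[u,v])=\operatorname{in}(u)-\operatorname{out}(v).\tag{4}$$
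In particular, $e^\gamma(\lambda)=e^\gamma(\gamma)=1$.

**The two sides.** The boxes off $\gamma$ form two sides. The *upper side* consists of those lying to the left of a box of $\gamma$ in the same row, and the *lower side* consists of the rest. A path cannot pass from one side to the other without meeting $\gamma$.

A path joins $\gamma$ from the lower side by an up step, and departs to the lower side by a right step. For the upper side the directions are reversed. In each case the corresponding step of $\gamma$ has the other direction, so:
$$\begin{array}{l|cc}
 & \text{lower side} & \text{upper side}\\ \hline
\text{a path joins }\gamma\text{ at }v\text{ from the} & \operatorname{in}(v)=1 & \operatorname{in}(v)=0\\
\text{a path departs from }\gamma\text{ at }v\text{ to the} & \operatorname{out}(v)=0 & \operatorname{out}(v)=1
\end{array}\tag{5}$$

### Step 1. The lowest geodesic becomes the highest

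A *detour* from $\gamma$ is a path $\eta$ with at least three boxes that meets $\gamma$ exactly in its first box $u$ and its last box $v$. It is *lower* or *upper* according to the side containing its other boxes. Its *cost* for $x\in\mathbb Z^\lambda$ is the integer $x(\gamma[u,v])-x(\eta)$. Call $\gamma$

- *lowest* for $x$ if all lower detours cost at least $1$ and all upper detours cost at least $0$;
- *highest* for $x$ if all lower detours cost at least $0$ and all upper detours cost at least $1$.

Each $x$ has exactly one lowest path and exactly one highest path, and both are geodesics. To see this, rank the paths in $\mathcal P_{m,n}$ by weight, breaking ties in favour of a larger sum of row indices. A lower detour increases that sum and an upper detour decreases it. So $\gamma$ is lowest exactly when every detour strictly worsens its rank, and in particular a best path is lowest. Conversely, every other path arises from $\gamma$ by taking non-overlapping detours, whose effects add, so a lowest path is the unique best path. For highest paths, reverse the tie-breaking rule.

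By (4) and (5), adding $e^\gamma$ to $x$ changes the cost of a detour from $u$ to $v$ by
$$e^\gamma(\gamma[u,v])-e^\gamma_u-e^\gamma_v=\operatorname{out}(u)-\operatorname{in}(v)=\begin{cases}-1&\text{for a lower detour,}\\ +1&\text{for an upper detour.}\end{cases}$$
Hence
$$\gamma\text{ is lowest for }x\quad\Longleftrightarrow\quad\gamma\text{ is highest for }x+e^\gamma.$$

Define $Tx=x+e^\gamma$, where $\gamma$ is the lowest path for $x$. The equivalence shows that $T$ is a bijection of $\mathbb Z^\lambda$. Its inverse sends $y$ to $y-e^\gamma$, where $\gamma$ is the highest path for $y$.

For the rest of the proof, let $y=Tx=x+e^\gamma$. The path $\gamma$ is a geodesic for both $x$ and $y$, so
$$y(\lambda)=x(\lambda)+1,\qquad L^*_{m,n}(y)=L^*_{m,n}(x)+1.\tag{6}$$

### Step 2. $Z$ is unchanged

Let $(a,b)\in C$ and $\pi\in\mathcal P_{a,b}$.

- If $a<m$ and $b\ge n$, then $\pi$ starts on the upper side or at a box of $\gamma$ with $\operatorname{in}=0$. It ends on the lower side or at $(1,n)$, where $\operatorname{out}=0$.
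- If $a\ge m$ and $b<n$, then $\pi$ starts on the lower side or at $(m,1)$, where $\operatorname{in}=1$. It ends on the upper side or at a box of $\gamma$ with $\operatorname{out}=1$.

In both cases $\pi$ meets $\gamma$. By (5), their first and last common boxes $u$ and $v$ satisfy $\operatorname{in}(u)=\operatorname{out}(v)$. So $e^\gamma(\gamma[u,v])=0$ by (4).

Replace the part of $\pi$ from $u$ to $v$ by $\gamma[u,v]$, obtaining $\pi'\in\mathcal P_{a,b}$. Since $\gamma$ is a geodesic for both $x$ and $y$, the replacement decreases neither weight. Since $\pi'\cap\gamma=\gamma[u,v]$, the two weights of $\pi'$ agree. Thus
$$x(\pi')=y(\pi')\ \ge\ \max\{x(\pi),\,y(\pi)\}.$$
As $\pi$ was arbitrary, $L^*_{a,b}(x)=L^*_{a,b}(y)$. This proves $Z(y)=Z(x)$.

Each of $(m-1,n)$ and $(m,n-1)$ either lies in $C$ or has a zero coordinate. So (2) and (6) give $D(y)=D(x)+1$.

### Step 3. Signs

It remains to show that $x\in\Omega$ if and only if $y\in\Omega$ and $D(y)\ge1$.

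Suppose $x\in\Omega$. Then $D(y)=D(x)+1\ge1$. If $e^\gamma_v=-1$, then $\gamma$ enters $v$ going up and leaves it going right. By our convention, $v$ is not an end of $\gamma$. Going through $v+(1,1)$ instead of $v$ is a lower detour, and $\gamma$ is lowest for $x$, so $x_v\ge x_{v+(1,1)}+1\ge1$. Hence $y=x+e^\gamma\in\Omega$.

Conversely, suppose $y\in\Omega$ and $D(y)\ge1$. If $e^\gamma_v=+1$, then $\gamma$ enters $v$ going right and leaves it going up.

- If $v$ is not an end of $\gamma$, then going through $v-(1,1)$ instead of $v$ is an upper detour. Since $\gamma$ is highest for $y$, we get $y_v\ge y_{v-(1,1)}+1\ge1$.
- If $v$ is an end of $\gamma$, then $\gamma\setminus\{v\}$ is empty or belongs to $\mathcal P_{m-1,n}$ or $\mathcal P_{m,n-1}$. Its weight $L^*_{m,n}(y)-y_v$ is therefore at most $\max\{L^*_{m-1,n}(y),L^*_{m,n-1}(y)\}$, so $y_v\ge D(y)\ge1$.

Hence $x=y-e^\gamma\in\Omega$. This proves Proposition 2, and with it Theorem 1. ∎

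## 4. An example and two remarks

**Example.** Let $\lambda$ be the $3\times3$ square and $(m,n)=(3,3)$. The array $x$ below has two geodesics, and the lowest is in bold:
$$x=\begin{pmatrix}1&\mathbf 2&\mathbf 0\\ \mathbf 2&\mathbf 1&0\\ \mathbf 0&0&1\end{pmatrix},\qquad
e^\gamma=\begin{pmatrix}0&-1&+1\\ -1&+1&0\\ +1&0&0\end{pmatrix},\qquad
Tx=\begin{pmatrix}1&\mathbf 1&\mathbf 1\\ \mathbf 1&\mathbf 2&0\\ \mathbf 1&0&1\end{pmatrix}.$$
Both $x$ and $Tx$ have $(L^*_{3,1},L^*_{3,2},L^*_{2,3},L^*_{1,3})=(3,5,5,3)$, while $L^*_{3,3}$ rises from $5$ to $6$.

**The recursion for $\mathbf W_N$.** With $W_{N-1}(0)=W_{N-1}(N-1)=0$, write
$$W_N(k)=\max\{W_{N-1}(k-1),\,W_{N-1}(k)\}+\xi_k,\qquad 1\le k\le N-1.$$
Then $\xi_k$ is the variable $D$ of the box $(N-k,k)$, and the set $C$ of that box contains every other box with $a+b\in\{N-1,N\}$. For geometric weights, (3) shows that $\xi_k$ has the law of a single weight and is independent of $\big(\mathbf W_{N-1},(\xi_l)_{l\ne k}\big)$. So the $\xi_k$ are i.i.d. and independent of $\mathbf W_{N-1}$. The limit in Section 2 gives the same conclusion for exponential weights. This is the recursion for $\mathbf W_N$ discussed in [2, §1.2], now obtained directly.

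**Inhomogeneous weights.** By (4), $e^\gamma$ has sum $1$ in row $m$ and in column $n$, and sum $0$ in every other row and column. If the $X_{i,j}$ are independent geometric variables with parameters $s_it_j\in(0,1)$, then $T$ multiplies probabilities by $s_mt_n$, which is the parameter of $X_{m,n}$. So the same proof gives Theorem 1 for these weights, and in the limit for exponential weights with rates $\alpha_i+\beta_j>0$. This extension is also accessible through RSK; compare [5].
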